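# Sharp Convergence of Riemann Weakest Pre-Expectations

Claude

*Autonomous unpublished manuscript*

### From Both Sides and for All Initial States

**Abstract.** Batz, Katoen, Randone and Winkler approximate weakest pre-expectations of continuous probabilistic programs by Riemann sums with $N$ cells. They prove that the lower approximations converge pointwise, without a rate, and observe that the upper ones need not converge. We strengthen their theorem for programs with semi-algebraic arithmetic, nested loops, conditioning, and arbitrary sampling distributions. For 1-bounded post-expectations, the error on either side is at most $c^t/N$ plus the probability of running for more than $t$ steps, with $c$ independent of the initial state. This dependence on the runtime tail is optimal. If the post-expectation is split into layers and layer $k$ receives $Na_k$ cells, then both sides converge uniformly at rate $1/N$, with no assumption on termination or boundedness. This works for all programs if and only if $a_k^{1/k}\to\infty$. We also obtain completeness results for invariant-based verification.

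## 1 Introduction

A verifier that discretizes continuous sampling should produce bounds that

1. are *sound* for every discretization,
2. *converge* from both sides as the discretization is refined, and
3. do so at a *known rate*, for all inputs at once.

**Riemann Weakest Pre-Expectations.** The weakest pre-expectation $wp[C](f)$ maps an initial state to the expected value of $f$ after running $C$. Its liberal variant $wlp$ adds the probability of divergence. Batz et al. [1] replace each integral in these transformers by a lower or upper Riemann sum with $N$ cells. The resulting transformers are sound, and their loop invariants can be checked by SMT solvers. The main convergence theorem [1, §7.2] states that

$$\sup_n \underline{wp}^n[C^n](f)=wp[C](f),\qquad \inf_n\overline{wlp}^n[C^n](g)=wlp[C](g), \tag{†}$$

where $C^n$ is the $n$-fold unrolling of $C$. These limits are pointwise and come without a rate. The transformers used to check invariants, $\overline{wp}^N$ and $\underline{wlp}^N$, need not converge to the exact value.

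**Problem Statement.**

> *How large is the error of the Riemann transformers, and what is needed for uniform convergence from both sides on every program?*

**Approach.**

> *As a function of a single sample, the outcome of $t$ program steps crosses any threshold at most exponentially often in $t$, whatever the state and the other samples are.*

This bound survives integration over the other samples, so it controls each Riemann sum separately.

**Illustrative Example: Escaping a Cantor Set.** With $\dot-$ denoting truncated subtraction, consider

$$z:\approx \mathtt{unif};\ n:=0;\ \mathtt{while}\,(z\le1)\,\{z:=3\min(z,1\mathbin{\dot-}z);\ n:=n+1\}.$$

The loop runs for more than $i$ iterations with probability $(2/3)^i$. It therefore terminates almost surely, and the expected final value of $n$ is $3$. The lower Riemann bound on the termination probability has error $\Theta(N^{\log_3 2-1})$ (Theorem 3). The upper Riemann bound on the expected value of $n$ is infinite for every $N$, because the first cell contains arbitrarily long terminating runs. Our layered sums enclose the value $3$ in an interval of length at most $1/N$.

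**Contributions.**

- **Rates.** We bound the errors of all four Riemann transformers and prove the bounds sharp (Theorems 1 and 3).
- **Unconditional convergence.** We determine exactly which layered sums converge from both sides on all programs (Theorem 4).
- **Completeness.** We give conditions under which the invariant rule of [1] proves arbitrarily tight bounds (Theorem 6). We also obtain uniform relative error after a change of variables (Theorem 7).

**Paper Structure.** Section 2 gives an overview and Section 3 fixes notation. Sections 4–7 present the results, Section 8 discusses related work, and Section 9 concludes. Proofs are in Appendix A.

## 2 A Bird's Eye View

### 2.1 Highlights and Comparison

Let $T$ denote the runtime.

| | Batz et al. [1] | This paper |
|---|---|---|
| $\underline{wp}^N,\overline{wlp}^N$ for $f\le1$ | pointwise limit | error $\le c^t/N+\Pr(t<T<\infty)$ |
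| $\overline{wp}^N,\underline{wlp}^N$ for $f\le1$ | may fail to converge | error $\le c^t/N+\Pr(T>t)$ |
| Arbitrary loops, unbounded $f$ | pointwise, from below | uniform two-sided error $O(1/N)$, using layers |
| Invariant rule | sound | complete under the hypotheses of Theorem 6 |

The theorem in [1] also requires locally bounded arithmetic. This excludes division and the quantile functions of unbounded distributions, such as Gaussians. Theorems 1 and 4 allow both.

### 2.2 Limitations and Assumptions

Equation (†) is proved in [1] for abstract *Riemann-suitable* classes and then instantiated with polynomial arithmetic. Our semi-algebraic setting contains this instance. No rate can hold for all abstract classes, since Riemann sums of continuous functions may converge arbitrarily slowly.

The layered sums are infinite series. They cannot be replaced by a finite computation, because strict upper bounds on expected outcomes are $\Sigma^0_2$-complete already for discrete programs [11]. Our results on finite certificates therefore have additional hypotheses. We make no claims about solver performance.

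## 3 Preliminaries

### 3.1 Programs and Transformers

A state is an element $\sigma\in\mathbb R_{\ge0}^V$, with $V$ finite. An *expectation* is a non-negative function of the state, and $[\varphi]$ is the indicator of $\varphi$. Programs are given by

$$\begin{aligned}C::={}&\mathtt{skip}\mid\mathtt{diverge}\mid x:=E\mid x:\approx q(\mathtt{unif})\mid\mathtt{observe}(\varphi)\mid C;C\\&\mid \mathtt{if}(\varphi)\{C\}\,\mathtt{else}\,\{C\}\mid\{C\}[p]\{C\}\mid\mathtt{while}(\varphi)\{C\}.\end{aligned}$$

Here $q:D\to\mathbb R_{\ge0}$ is any non-decreasing function on $D=[0,1]$ or $D=[0,1)$. The identity gives the uniform sampling of [1]. Quantile functions give every distribution on $\mathbb R_{\ge0}$, and a sign can be stored separately.

With cells $D_i=[\frac iN,\frac{i+1}N]\cap D$, define three averages:

$$\mathsf L_Ng=\frac1N\sum_{i=0}^{N-1}\inf_{D_i}g,\qquad \mathsf Ig=\int_Dg,\qquad \mathsf U_Ng=\frac1N\sum_{i=0}^{N-1}\sup_{D_i}g.$$

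Each average $\mathsf A$ determines a transformer $\tau$:

| $C$ | $\tau[C](f)$ |
|---|---|
| $\mathtt{skip}$, $\mathtt{diverge}$, $x:=E$, $\mathtt{observe}(\varphi)$ | $f$, $\ 0$, $\ f[x/E]$, $\ [\varphi]f$, respectively |
| $x:\approx q(\mathtt{unif})$ | $\sigma\mapsto\mathsf A\big(\xi\mapsto f(\sigma[x\mapsto q(\xi)])\big)$ |
| $C_1;C_2$ | $\tau[C_1](\tau[C_2](f))$ |
| $\mathtt{if}(\varphi)\{C_1\}\,\mathtt{else}\,\{C_2\}$ | $[\varphi]\tau[C_1](f)+[\neg\varphi]\tau[C_2](f)$ |
| $\{C_1\}[p]\{C_2\}$ | $p\,\tau[C_1](f)+(1-p)\tau[C_2](f)$ |
| $\mathtt{while}(\varphi)\{B\}$ | least fixed point of $\Phi_f(Y)=[\varphi]\tau[B](Y)+[\neg\varphi]f$ |

This defines $\underline{wp}^N$, $wp$ (on measurable expectations), and $\overline{wp}^N$. The liberal versions act on $[0,1]$-valued expectations, send $\mathtt{diverge}$ to $1$, and use greatest fixed points. An expectation $I$ with $\Phi_f(I)\le I$ is a *$\tau$-superinvariant for $f$*. It bounds the least fixed point from above.

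All six transformers are monotone, and the lower and upper ones enclose the exact ones [1, §5.2]. The non-liberal ones are positively homogeneous. Moreover, $\overline{wp}^N$ is subadditive. This follows by structural induction, since for a loop the sum of superinvariants for $f$ and $g$ is one for $f+g$.

Unrolling fixes atomic statements and commutes with all constructs except loops. For $W=\mathtt{while}(\varphi)\{B\}$, put $W^0=\mathtt{diverge}$ and $W^{n+1}=\mathtt{if}(\varphi)\{B^n;W^n\}\,\mathtt{else}\,\{\mathtt{skip}\}$. We write $C^\infty=C$. Unrolling can only decrease $wp$ and increase $wlp$.

### 3.2 Runs

A configuration consists of a list of remaining statements and a state. Each atomic statement, guard test, or coin flip takes one step, and $\mathtt{diverge}$ steps to itself. A run *terminates* when the list is empty and *fails* at a violated observation.

Let $T$ be the number of steps until termination or failure. Let $f(X)$ be the value of $f$ in the final state if the run terminates, and $0$ otherwise. The standard operational correspondence [15] is

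$$wp[C](f)(\sigma)=\mathbb E_\sigma f(X),\qquad wlp[C](f)(\sigma)=\mathbb E_\sigma f(X)+\Pr\nolimits_\sigma(T=\infty).\tag{1}$$

### 3.3 Semi-Algebraic Functions

A set or real-valued function is *semi-algebraic* if it is first-order definable in the ordered field $\mathbb R$. A program is semi-algebraic if its expressions and guards are; the functions $q$ are unrestricted.

The *polynomial* programs of [1, §8] use rational constants, $+$, $\cdot$, $\dot-$, Boolean combinations of comparisons, and uniform sampling. *Syntactic* expectations are built from such terms by sums, multiplication by guards and rationals, and suprema and infima over compact rational intervals. They are locally bounded and semi-algebraic over $\mathbb Q$. Those without suprema and infima are *quantifier-free*.

We use the following facts.

- **(F1)** [4] The first-order theory of $\mathbb R$ is decidable, eliminates quantifiers, and agrees with that of the real algebraic numbers. A semi-algebraic set is null iff it has empty interior. A univariate semi-algebraic function is piecewise $C^1$. At infinity it is eventually zero or asymptotic to a multiple of a rational power.
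- **(F2)** [14] The common real zero set of polynomials of degree at most $d$ in $n$ variables has at most $d(2d-1)^{n-1}$ connected components.
- **(F3)** (Preparation theorem [8, Thm. 2.1], with cell decomposition.) Let $g(v,u)\ge0$ be semi-algebraic, with $u\in[0,1]$. Its domain splits into finitely many semi-algebraic pieces whose nonempty fibers over $v$ are points or open intervals. On each piece with interval fibers there are $\nu\in\mathbb Q$ and semi-algebraic $\lambda(v)\ge0$ and $\theta(v)$ such that $y=|u-\theta(v)|>0$ and $\frac12\lambda y^\nu\le g\le2\lambda y^\nu$.

## 4 The Rate of Convergence of Riemann Pre-Expectations

### 4.1 Error Bounds

**Theorem 1 (Convergence with Rates).** *For every semi-algebraic program $C$ and semi-algebraic expectation $f$, there is $c\ge2$ with the following property. Let $g=\chi\circ f$, where $\chi:\mathbb R_{\ge0}\to[0,1]$ is any non-decreasing function. Then for all $N\ge1$, $t\in\mathbb N$, $t\le n\le\infty$, and all states $\sigma$:*

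*(a) The errors $wp[C](g)-\underline{wp}^N[C^n](g)$ and $\overline{wlp}^N[C^n](g)-wlp[C](g)$ at $\sigma$ are at most*
$$\frac{c^t}N+\Pr\nolimits_\sigma(t<T<\infty).$$

*(b) The errors $\overline{wp}^N[C](g)-wp[C](g)$ and $wlp[C](g)-\underline{wlp}^N[C](g)$ at $\sigma$ are at most*
$$\frac{c^t}N+\Pr\nolimits_\sigma(T>t).$$

If $f\le1$, one can take $g=f$. Choosing $t=\lfloor\log N/(2\log c)\rfloor$ bounds all four errors by

$$N^{-1/2}+\Pr\nolimits_\sigma\Big(T>\frac{\log N}{2\log c}\Big).\tag{2}$$

The error is thus $o(1/\log N)$ for finite expected runtime, and $O(N^{-\alpha})$ with some $\alpha>0$ for geometric tails. For bounded runtime, a fixed $t$ gives $O(1/N)$.

**Corollary 2.** *Equation (†) holds for all semi-algebraic programs and expectations $f$ and $g\le1$, and both sequences converge. On a set $\Omega$ of states, both converge uniformly for all 1-bounded semi-algebraic post-expectations if and only if $\sup_{\sigma\in\Omega}\Pr_\sigma(t<T<\infty)\to0$.*

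### 4.2 Optimality

Let $\Lambda(z)=2\min(z,1\mathbin{\dot-}z)$. This is a term of the polynomial language, since $\min(x,y)=x\mathbin{\dot-}(x\mathbin{\dot-}y)$.

**Theorem 3 (Lower Bounds on the Error).**

*(a) Let $C=\mathtt{while}(\varphi)\{B\}$ be any loop, $H$ its number of completed iterations, and $z$ a fresh variable. The program*
$$C'=\ z:\approx\mathtt{unif};\ \mathtt{while}(\varphi\wedge z\ne0)\{z:=\Lambda(z);B\}$$
*almost surely performs the same iterations as $C$. For $\ell=\lceil\log_2N\rceil+1$ and every initial state,*
$$\begin{aligned}\overline{wp}^N[C']([z=0])-wp[C']([z=0])&\ge\Pr(H\ge\ell),\\ wp[C']([z\ne0])-\underline{wp}^N[C']([z\ne0])&\ge\Pr(C\text{ terminates and }H\ge\ell).\end{aligned}$$

*(b) For rational $b>2$, let $C_b=\ z:\approx\mathtt{unif};\ \mathtt{while}(z\le1)\{z:=b\min(z,1\mathbin{\dot-}z)\}$. Then*
$$wp[C_b](1)-\underline{wp}^N[C_b](1)=\Theta(N^{\log_b2-1}).$$

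By (a), a tail probability at time $\Theta(\log N)$ is unavoidable in (2), whatever the distribution of $H$. In particular, the upper error can remain as large as $\Pr(H=\infty)$.

In (b), the proof of Theorem 1, applied with the actual number of intervals, bounds the error by $\min_i\big(2^{i+1}/N+(2/b)^i\big)$. This equals the true error up to a constant factor.

## 5 Two-Sided Convergence for All Programs

The obstruction in Theorem 3 is that one partition must serve runs of every length. We remove it by splitting the post-expectation, in the spirit of the $\varepsilon2^{-k}$ argument for outer measure.

Let $C_{|k}$ be the loop-free program obtained by unfolding the first $k$ steps of $C$ into a tree. On termination it stores the number of steps in a fresh variable $s$. Unfinished branches diverge. Define the layers

$$f_k=[s\le k]\min(f,k)-[s\le k-1]\min(f,k-1),\qquad k\ge1.$$

**Definition (Layered Riemann Pre-Expectations).** For a sequence $a=(a_k)$ of positive integers, put

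$$\underline S_a^N[C](f)=\sum_{k\ge1}\underline{wp}^{Na_k}[C_{|k}](f_k),\qquad \overline S_a^N[C](f)=\sum_{k\ge1}\overline{wp}^{Na_k}[C_{|k}](f_k).$$

**Theorem 4 (Uniform Two-Sided Convergence).** *The following are equivalent.*

1. *$a_k^{1/k}\to\infty$.*
2. *For every semi-algebraic program $C$ and semi-algebraic expectation $f$, there is a constant $\gamma$ such that, for all $N$ and at all initial states,*
$$\underline S_a^N[C](f)\ \le\ wp[C](f)\ \le\ \overline S_a^N[C](f)\ \le\ \underline S_a^N[C](f)+\frac\gamma N.$$
3. *For every polynomial program $C$, $\ \inf_N\overline S_a^N[C](1)=wp[C](1)$ pointwise.*

*For fixed $C$ and $f$, some geometric sequence $a$ achieves the inequalities in item 2 with $\gamma=1$.*

Thus $a_k=k!$ serves all programs at once. The program may diverge, $f$ may be unbounded, and $wp[C](f)$ may be infinite. The order $1/N$ is optimal already for $x:\approx\mathtt{unif}$ and $f=x$.

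The theorem also yields two-sided bounds on $wlp$, and hence on conditional expectations. Let $C'$ set a flag and skip to the end whenever $C$ would fail. By (1), $wlp[C](g)=1-wp[C'](g')$, where $g'$ is $1$ on flagged states and $1-g$ elsewhere.

## 6 Completeness of Invariant-Based Reasoning

We return to a single partition size. The introductory example shows that geometric runtime tails do not ensure upper convergence for unbounded $f$. A second-moment bound repairs this.

**Proposition 5 (Unbounded Post-Expectations).** *Let $C,f,c$ be as in Theorem 1 and put $\eta=c^t/N+\Pr_\sigma(T>t)$. If $m=\overline{wp}^N[C](f^2)(\sigma)$ is finite, then $\underline{wp}^N[C](f)(\sigma)$ and $\overline{wp}^N[C](f)(\sigma)$ are within $\sqrt{m\eta}$ of $wp[C](f)(\sigma)$.*

The hypotheses of the next theorem concern only the exact semantics. Write $|\sigma|$ for the sum of all variables.

**Theorem 6 (Completeness).** *Let $C=\mathtt{while}(\varphi)\{B\}$ be polynomial with $B$ loop-free, let $f$ be syntactic, and let $\Omega$ be a set of states. Assume one of the following.*

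*(a) $f$ is bounded and $\sup_{\sigma\in\Omega}\Pr_\sigma(T>t)\to0$.*

*(b) $\Omega$ is bounded and $B$ contains neither $\mathtt{observe}$ nor $\mathtt{diverge}$. There are a quantifier-free $R$ and a constant $\Delta$ such that, for all $\sigma\models\varphi$ and all possible final states $\sigma'$ of $B$ from $\sigma$,*
$$wp[B](R)(\sigma)\le R(\sigma)-1,\qquad|R(\sigma')-R(\sigma)|\le\Delta,\qquad|\sigma'|\le|\sigma|+\Delta.$$

*Then for every $\varepsilon>0$ and all sufficiently large $N$, there is a quantifier-free $\overline{wp}^N$-superinvariant $I$ for $f$ with $I\le wp[C](f)+\varepsilon$ on $\Omega$. In case (b), $N$ polynomial in $1/\varepsilon$ suffices.*

For a single state, the tail condition in (a) is almost-sure termination. Condition (b) covers the Monte Carlo and unconditioned Irwin–Hall case studies of [1], with $R=(\mathtt M+2)\mathbin{\dot-}\mathtt i$. It also covers the tortoise–hare race, with $R=(\mathtt t+10)\mathbin{\dot-}\mathtt h$.

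## 7 Effective Verification with Relative Error

On unbounded sets of states, a fixed partition can fail even without loops. For $x:\approx\mathtt{unif}$ and $f=[xy\le1]\,y$, the exact pre-expectation is at most $1$, whereas the upper Riemann sum is at least $y/N$. We show that a change of variables always removes this problem.

For a loop-free polynomial program $B$ and syntactic $f$, the outcome $f(X)$ is a semi-algebraic function $G_f(\sigma,u)$. Here $u\in[0,1]^k$ has one coordinate per sampling statement or coin, and $wp[B](f)(\sigma)=\int G_f(\sigma,u)\,du$.

A *substitution* $F$ consists of semi-algebraic functions $F_i(\sigma,u_1,\dots,u_i)$ for $i\le k$, each an increasing homeomorphism of $[0,1]$ in its last argument. Put $\rho=\prod_i\partial F_i/\partial u_i$, and set $\rho=1$ on the null set where this product is undefined or zero.

Let $G(\sigma,u)$ and $h(\sigma)\ge0$ be semi-algebraic, with $G$ possibly signed, and let $K\ge1$ be an integer. Call $(F,K)$ *admissible* if, for every $\sigma$, we have $|G|\le Kh\rho$ for almost all $u$. In that case let $G^*$ be $(G/\rho)\circ F^{-1}$, clipped to $[-Kh,Kh]$. Substituting one variable at a time gives $\int G^*=\int G$.

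**Theorem 7 (Uniform Relative Error).** *If $\int|G(\sigma,u)|\,du\le h(\sigma)$ for all $\sigma$, then an admissible pair exists. For each such pair there is $\gamma$ such that, for all $N$ and $\sigma$, the $k$-fold iterated lower and upper Riemann sums of $G^*$ are within $\gamma h(\sigma)/N$ of $\int G(\sigma,u)\,du$.*

**Corollary 8.**

*(a) There is a procedure that takes a function $G$, semi-algebraic over $\mathbb Q$, and accepts only if $\int G\le0$ for all $\sigma$. It accepts whenever $\int|G|\le h$ and $\int G\le-\varepsilon h$ for some $\varepsilon>0$ and some $h$ semi-algebraic over $\mathbb Q$.*

*(b) Given a loop-free polynomial $B$, syntactic $f,g$, and rational $\varepsilon>0$, a terminating algorithm either refutes $wp[B](f)\le g$ or proves $wp[B](f)\le(1+\varepsilon)g$.*

With $G=[\varphi](G_I-I)$ and $h=2[\varphi]I$, part (a) verifies the inductive step of every syntactic invariant satisfying $wp[B](I)\le(1-\varepsilon)I$ on $\varphi$.

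We leave the case $\varepsilon=0$ open. It includes deciding equality of volumes of bounded semi-algebraic sets over $\mathbb Q$, a form of the period equality problem of Kontsevich and Zagier [13].

## 8 Related Work

*Integral Approximation.* The transformers, their soundness, and the invariant rule are due to Batz et al. [1]. Their Dirichlet program inspired the construction in Theorem 3(a). Beutner and Ong [2] prove interval traces complete for lower bounds on termination probabilities. Beutner, Ong and Zaiser [3] obtain arbitrarily tight two-sided bounds from countably many interval traces, for almost surely terminating higher-order programs. These results give neither rates nor uniformity in the input. Gracia and Lahijanian [10] prove convergence of set-valued abstractions over finite horizons, assuming Lipschitz dynamics and bounded transition densities.

*Counting Components.* Koiran [12] bounds the error of grid approximations to volumes by counting components along axis-parallel lines. Goldberg and Jerrum [9] use single-exponential counting bounds for real computations. Lemmas 9 and 10 adapt these ideas to nested suprema and infima.

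*Loop Analysis.* Condition (b) of Theorem 6 is familiar from martingale-based termination and cost analysis [6, 17], as is our use of Azuma's inequality.

*Parametric Integrals.* Viu-Sos [16] reduces a single convergent semi-algebraic integral to the volume of a compact set. Theorem 7 needs a bound that is uniform over a family. Its decay estimate is close to results of Cluckers and Miller [7] and of Buggenhout, Stout and Vandebrouck [5]. We prove the required version directly from the preparation theorem.

## 9 Conclusion

In the worst case, Riemann pre-expectations with $N$ cells resolve the first $\Theta(\log N)$ steps of a program. Giving finer partitions to longer runs and larger outcomes restores uniform two-sided convergence for every semi-algebraic program. It remains open how to find small invariants and substitutions efficiently.

## References

1. K. Batz, J.-P. Katoen, F. Randone, T. Winkler. Foundations for deductive verification of continuous probabilistic programs: From Lebesgue to Riemann and back. *PACMPL* 9 (OOPSLA1), 2025. arXiv:2502.19388.
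2. R. Beutner, C.-H. L. Ong. On probabilistic termination of functional programs with continuous distributions. *PLDI* 2021.
3. R. Beutner, C.-H. L. Ong, F. Zaiser. Guaranteed bounds for posterior inference in universal probabilistic programming. *PLDI* 2022.
4. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
5. T. Buggenhout, M. Stout, L. Vandebrouck. Approximating parametric suprema for constructible and power-constructible functions. arXiv:2602.23126.
6. K. Chatterjee, H. Fu, P. Novotný, R. Hasheminezhad. Algorithmic analysis of qualitative and quantitative termination problems for affine probabilistic programs. *POPL* 2016.
7. R. Cluckers, D. J. Miller. Stability under integration of sums of products of real globally subanalytic functions and their logarithms. *Duke Math. J.* 156, 2011.
8. L. van den Dries, P. Speissegger. O-minimal preparation theorems. In *Model Theory and Applications*, Quad. Mat. 11, 2002.
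9. P. Goldberg, M. Jerrum. Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Machine Learning* 18, 1995.
10. I. Gracia, M. Lahijanian. Asymptotically optimal control synthesis for unknown stochastic systems via interval set-valued MDP abstraction. arXiv:2612.20254.
11. B. L. Kaminski, J.-P. Katoen. On the hardness of almost-sure termination. *MFCS* 2015.
12. P. Koiran. Approximating the volume of definable sets. *FOCS* 1995.
13. M. Kontsevich, D. Zagier. Periods. In *Mathematics Unlimited*, Springer, 2001.
14. J. Milnor. On the Betti numbers of real varieties. *Proc. AMS* 15, 1964.
15. M. Szymczak, J.-P. Katoen. Weakest preexpectation semantics for Bayesian inference. *SETSS* 2019.
16. J. Viu-Sos. A semi-canonical reduction for periods of Kontsevich–Zagier. *Int. J. Number Theory* 17, 2021.
17. P. Wang, H. Fu, A. K. Goharshady, K. Chatterjee, X. Qin, W. Shi. Cost analysis of nondeterministic probabilistic programs. *PLDI* 2019.

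## A Proofs

### A.1 Finite Horizons

Fix semi-algebraic $C$ and $f$. A *payoff of horizon $t$ and height $M$* consists of non-decreasing functions $\chi_0,\dots,\chi_t:\mathbb R_{\ge0}\to[0,M]$ and a default value $w\in[0,M]$. A run earns $\chi_s(f(\sigma'))$ if it terminates in $\sigma'$ at time $s\le t$. It earns $0$ if it fails by time $t$, and $w$ otherwise.

For an average $\mathsf A$, define the value $V_s^{\mathsf A}(\Gamma,\sigma)$ of a configuration of $C$ at time $s$ by backward induction:

- If the run has ended or $s=t$, the value is the amount earned.
- At a deterministic step, it is the value of the successor at time $s+1$.
- At a coin flip, it is the weighted mean of the two successor values.
- At a sampling step with remaining list $\Gamma'$, it is $\mathsf A$ applied to $\xi\mapsto V_{s+1}^{\mathsf A}(\Gamma',\sigma[x\mapsto q(\xi)])$.

Thus $V^{\mathsf I}$ is the expected amount earned. We realize runs using independent uniform seeds $\omega_i\in[0,1)$. At step $i$, a sample takes the value $q(\omega_i)$, and a coin chooses its left branch iff $\omega_i<p$.

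**Lemma 9.** *There is $c_0\ge1$, depending only on $C$ and $f$, with the following property. Fix a payoff of horizon $t$, a configuration $(\Gamma,\sigma)$ at time $s\le t$, a variable $x$, all seeds, and a level $y$. Then the set of $r\ge0$ for which the run from $(\Gamma,\sigma[x\mapsto r])$ earns more than $y$ is a union of at most $c_0^{t+1}$ intervals, possibly degenerate.*

*Proof.* With the seeds fixed, control branches only at guards, so there are at most $2^t$ maximal control paths up to the horizon. Along each path, consecutive states satisfy one of finitely many semi-algebraic relations determined by $C$. Sampled values enter these relations as parameters. Because each $\chi_j$ is monotone, the condition of earning more than $y$ on that path is either constant or of the form $f>y'$ or $f\ge y'$, for a parameter $y'$.

By (F1), write each of these finitely many relations and conditions as a disjunction of conjunctions of atoms $P=0$ and $P>0$. Include the non-negativity of the variables. Let $d$ bound the number of disjuncts, the number of atoms per disjunct, and the degrees. The number $d$ does not depend on the parameter values.

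Introduce variables for all intermediate states, and choose one disjunct per step and one for the final condition. There are at most $d^{t+1}$ choices. Replace each atom $P>0$ by $v^2P=1$ with a new variable $v$. Each choice now defines an algebraic set in at most $(|V|+d)(t+1)$ variables, by equations of degree at most $d+2$.

By (F2), this set has $2^{O(t+1)}$ connected components, and each projects to an interval of values of $r$. Summing over paths and choices proves the claim. ∎

**Lemma 10.** *With $c=2c_0^2$, every payoff of horizon $t$ and height $M$ satisfies*
$$0\le V_0^{\mathsf U_N}-V_0^{\mathsf I}\le Mc^t/N,\qquad0\le V_0^{\mathsf I}-V_0^{\mathsf L_N}\le Mc^t/N.$$

*Proof.* Let $\kappa=c_0^{t+1}$. At a sampling step, put $g(\xi)=V_{s+1}^{\mathsf I}(\Gamma',\sigma[x\mapsto q(\xi)])$. Let $A_{\omega,y}$ be the set of $\xi$ for which the rest of the run, with seeds $\omega$, earns more than $y$. Then

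$$g(\xi)=\int\!\!\int_0^M[\xi\in A_{\omega,y}]\,dy\,d\omega.$$

Preimages of intervals under $q$ are intervals. By Lemma 9, the indicator of $A_{\omega,y}$ therefore has total variation at most $2\kappa$. The cells have disjoint interiors, so any points $\xi_i,\xi_i'\in D_i$ satisfy $\sum_i|g(\xi_i)-g(\xi'_i)|\le2\kappa M$. Taking suprema gives

$$\mathsf U_Ng-\mathsf L_Ng\le2\kappa M/N.\tag{3}$$

Suppose $V_{s+1}^{\mathsf U_N}\le V_{s+1}^{\mathsf I}+e$ at all configurations. At a sampling step,

$$V_s^{\mathsf U_N}\le\mathsf U_Ng+e\le\mathsf Ig+2\kappa M/N+e.$$

Other steps add no error. The total is at most $2t\kappa M/N\le Mc^t/N$, since $2tc_0^{t+1}\le(2c_0^2)^t$. The lower estimate is symmetric. Non-negativity follows from $\mathsf L_N\le\mathsf I\le\mathsf U_N$. ∎

### A.2 Proofs of Theorem 1 and Corollary 2

Take $\chi_s=\chi$ for all $s$ and $M=1$. Write $V_s^{\mathsf A,w}$ for the value with default $w\in\{0,1\}$. Let $\tau$ be a Riemann transformer, liberal or not, with average $\mathsf A$. We claim that for $\Gamma=(C_1,\dots,C_m)$ and indices $t-s\le n_i\le\infty$,

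$$V_s^{\mathsf A,0}(\Gamma,\sigma)\le\tau[C_1^{n_1};\dots;C_m^{n_m}](g)(\sigma)\le V_s^{\mathsf A,1}(\Gamma,\sigma).$$

For empty $\Gamma$, all three terms agree. For $s=t$, the claim holds because the middle term lies in $[0,1]$. Otherwise the middle term satisfies the same monotone one-step rule as $V$. For a loop with index $\infty$, this rule is the fixed-point equation. For a finite index, it is the definition of unrolling, which lowers indices by at most one. Backward induction proves the claim.

Put $e_t=\mathbb E_\sigma([T\le t]\,g(X))$. The claim and Lemma 10 give

$$e_t-c^t/N\le\tau[C^n](g)(\sigma)\le e_t+\Pr\nolimits_\sigma(T>t)+c^t/N.$$

By (1), $e_t\le wp[C](g)(\sigma)\le e_t+\Pr_\sigma(t<T<\infty)$, and $wlp$ exceeds $wp$ by $\Pr_\sigma(T=\infty)$. Subtracting yields all four estimates. ∎

For Corollary 2, take $N=n$ and $t=\lfloor\log n/(2\log c)\rfloor$ in Theorem 1(a). This proves convergence for 1-bounded post-expectations, and uniform convergence under the tail condition. For unbounded $f$, apply the result to $\min(f/M,1)$, rescale, and let $M\to\infty$ by monotone convergence.

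Conversely, let $t_n$ bound the lengths of the terminating or failing runs of the loop-free program $C^n$. Then

$$\overline{wlp}^n[C^n](0)-wlp[C](0)\ge wlp[C^n](0)-\Pr(T=\infty)\ge\Pr(t_n<T<\infty).$$

Uniform convergence therefore implies the tail condition. ∎

### A.3 Proof of Theorem 3

The map $\Lambda$ preserves irrationality on $[0,1]$. A point $j/2^n\in(0,1]$ with $j$ odd reaches $1$ after $n$ applications and first reaches $0$ after $n+1$.

(a) The sample is almost surely irrational. Hence $C'$ behaves like $C$, we have $wp[C']([z=0])=0$, and $wp[C']([z\ne0])$ is the termination probability of $C$.

Every cell contains a multiple of $2^{1-\ell}$, which reaches $0$ within $\ell$ applications. Start the loop of $C'$ at such a point, with the same random choices for $B$ as in $C$. It terminates with $z=0$ whenever $H\ge\ell$. It terminates with $z\neq0$ only if $C$ terminates with $H<\ell$. Evaluating each cell's supremum or infimum at this point, and using soundness for the loop, gives both inequalities.

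(b) Let $Z_i$ be the set of $z\in[0,1]$ whose first $i$ iterates remain in $[0,1]$. Then $Z_{i+1}=Z_i/b\cup(1-Z_i/b)$. Thus $Z_i$ consists of $2^i$ disjoint closed intervals of length $b^{-i}$, whose endpoints lie in $Z=\bigcap_iZ_i$. The loop diverges exactly on the null set $Z$, so the error is $1/N$ times the number of cells meeting $Z$.

Choose $i$ with $b^{i-1}<N\le b^i$. Each interval of $Z_i$ meets at most three cells, and each cell contains at most $b+1$ left endpoints. The number of cells meeting $Z$ is therefore $\Theta(2^i)=\Theta(N^{\log_b2})$. ∎

### A.4 Proof of Theorem 4

*1 ⇒ 2.* The layers are non-negative, and $\sum_{j\le k}f_j=[s\le k]\min(f,k)$. By (1) and monotone convergence, $wp[C](f)=\sum_kwp[C_{|k}](f_k)$. Soundness gives the first two inequalities.

For fixed $s$, the layer $f_k$ is a non-decreasing function of $f$ with values in $[0,k]$. The $k$-th summands are thus the values $V_0$ of a payoff with horizon $k$, height $k$, and default $0$. By Lemma 10, they differ by at most $2kc^k/(Na_k)$. We may therefore take

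$$\gamma=\sum_{k\ge1}\frac{2kc^k}{a_k},$$

which is finite by the root test. For $a_k=\lceil4c\rceil^k$, this sum is at most $8/9$, which proves the final sentence of the theorem.

*2 ⇒ 3.* This is immediate.

*3 ⇒ 1.* Suppose item 1 fails. Then there are $\beta\ge1$ and $e\in\{0,1\}$ such that $a_k\le\beta^k$ for infinitely many $k$ of the form $2i+2+e$. Choose $m$ with $2^m>\beta^2$. Let $C$ consist of $e$ copies of $\mathtt{skip}$ followed by

$$z:\approx\mathtt{unif};\ \mathtt{while}(z\ne0)\{z:=\Lambda^m(z)\},$$

where $\Lambda^m$ is the $m$-fold composition. Only rational samples lead to termination, so $wp[C](1)=0$.

Samples $j/2^{mi-1}$ with $j$ odd terminate after exactly $i$ iterations, that is, after $k=2i+2+e$ steps. Every cell of length at least $2^{2-mi}$ contains such a sample. Fix $N$. For all sufficiently large $k$ of the above kind,

$$\frac1{Na_k}\ge\frac1{N\beta^{2i+3}}\ge2^{2-mi}.$$

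For $f=1$ and $k\ge2$ we have $f_k=[s=k]$, so each corresponding upper summand equals $1$. Hence $\overline S_a^N[C](1)=\infty$ for every $N$, contradicting item 3. ∎

### A.5 Proofs of Proposition 5 and Theorem 6

For every $M>0$,

$$f\le\min(f,M)+\frac{f^2}{4M}.\tag{4}$$

Apply Theorem 1 to $\min(f/M,1)$. By (4), soundness, and subadditivity of $\overline{wp}^N$ and $wp$, both errors in Proposition 5 are at most $M\eta+m/(4M)$. The infimum over $M$ is $\sqrt{m\eta}$. ∎

We prove Theorem 6 in three steps.

*Step 1: There is a quantifier-free $J$, bounded on $\Omega$, that is a $\overline{wp}^N$-superinvariant for $f^2$ for all large $N$.*

In case (a), take a large constant. In case (b), assume that $\Delta$ is a positive integer and fix $\sigma\models\varphi$. The functional $\mathcal U(Z)=\overline{wp}^N[B](Z)(\sigma)$ depends only on the values of $Z$ at possible final states. It commutes with adding constants, so it extends to signed functions that are bounded on those states.

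The body $B$ has bounded runtime. Apply Theorem 1(b) to $B$ and $R$, where $\chi(y)$ is $(y-R(\sigma)+\Delta)/(2\Delta)$ clipped to $[0,1]$. The constant $c$ does not depend on $\chi$. Hence there is $N_0$, independent of $\sigma$, such that $\mathcal U(R-R(\sigma))\le-\frac12$ for all $N\ge N_0$.

Put $K=2\Delta+2$ and $Z=\Delta+K(R-R(\sigma))$. Then $\mathcal U(Z)\le-1$, and $|Z|\le\Delta':=\Delta(K+1)$ at possible final states. The function $r\mapsto\sup_{|\sigma|\le r}f(\sigma)^2$ is finite, non-decreasing and semi-algebraic. By (F1), $f^2\le(2+|\cdot|)^p$ for some integer $p\ge2$.

Let $A=(1+\Delta')^p$, $W=A+|\cdot|+KR$, and $w=W(\sigma)$. At possible final states, $0\le W\le w+Z$. The binomial theorem gives

$$W^p\le w^p+pw^{p-1}Z+Aw^{p-2}.$$

Since $w\ge A$, it follows that $\mathcal U(W^p)\le w^p$. Also $W^p\ge f^2$ everywhere. Thus $J=W^p$, multiplied out, has the required properties.

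*Step 2: In case (b), $T$ has geometric tails, uniformly on $\Omega$.*

The value of $R$ plus the number of completed iterations, stopped at termination, is a supermartingale with increments bounded by $\Delta+1$. For $i>R(\sigma)$, Azuma's inequality bounds the probability of completing $i$ iterations by

$$\exp\Big(-\frac{(i-R(\sigma))^2}{2i(\Delta+1)^2}\Big).$$

The claim follows because $R$ is bounded on $\Omega$ and each iteration takes boundedly many steps.

*Step 3: Tightening the invariant.*

For an integer $M\ge1$, let $f'=\min(M,\lceil Mf\rceil/M)$. Let $\Phi$ be the function $\Phi_{f'}$ associated with $\overline{wp}^N$. Since $\Phi(M)\le M$, the iterate $Y=\Phi^t(M)$ is a superinvariant for $f'$. By induction, $Y$ is semi-algebraic over $\mathbb Q$ and takes finitely many values, all rational. Quantifier elimination on its level sets makes it quantifier-free.

By (4) and subadditivity, $I=Y+J/(4M)$ is a superinvariant for $f$. Moreover, $Y\le M\,\overline{wlp}^N[C^t](f'/M)$, because $\overline{wp}^N[B]\le\overline{wlp}^N[B]$. Since $f'/M$ is a non-decreasing function of $f$, and $f'\le f+1/M$, Theorem 1(a) and (1) give

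$$I\le wp[C](f)+\frac{1+J/4}M+M\Big(\frac{c^t}N+\Pr(T>t)\Big).$$

Choose $M$, then $t$, then $N$ large enough. In case (b), Step 2 allows $M=O(1/\varepsilon)$ and $t=O(\log(1/\varepsilon))$, so $N$ polynomial in $1/\varepsilon$ suffices. ∎

### A.6 Proofs of Theorem 7 and Corollary 8

Integrating a semi-algebraic function can produce logarithms. We replace these by small powers and show that uniform boundedness of the integrals is preserved.

**Lemma 11.** *Let $g(v,u)\ge0$ be semi-algebraic and put $\bar g(v)=\int_0^1g(v,u)\,du$. The set where $\bar g=\infty$ is semi-algebraic. If it is empty, there are finitely many semi-algebraic $m_j(v)\ge0$ and $Q_j(v)\ge2$ such that:*

1. *$m_j\log Q_j\le8\bar g$.*
2. *For each rational $\delta\in(0,1]$, there is a semi-algebraic $P_\delta(v,u)$, continuous and non-decreasing in $u$, with $P_\delta(v,0)=0$, $\ \partial_uP_\delta\ge g$ for almost all $u$, and*
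$$\bar g(v)\le P_\delta(v,1)\le\frac2\delta\sum_jm_jQ_j^\delta.$$

*Proof.* Apply (F3). On the $j$-th piece with interval fibers, $y$ ranges over an interval $(\alpha,\beta)$ with semi-algebraic endpoints. The integral is infinite exactly when some piece has $\lambda>0$, $\alpha=0$ and $\nu\le-1$. This is a semi-algebraic condition.

Suppose it never holds. Where the fiber is empty or $\lambda=0$, use the majorant $0$ and put $m_j=0$, $Q_j=2$. Otherwise choose a majorant of $g$ as follows.

- If $\nu\ne-1$, use $2\lambda y^\nu$. Let $m_j\le4\bar g$ be its integral, and put $Q_j=2$.
- If $\nu=-1$ and $Q=\beta/\alpha\le2$, use $2\lambda/\alpha$. Its integral is $m_j=2\lambda(Q-1)\le4\lambda\log Q\le8\bar g$. Put $Q_j=2$.
- If $\nu=-1$ and $Q>2$, use $2\lambda\alpha^{-\delta}y^{\delta-1}$. Its integral is at most $2\lambda Q^\delta/\delta$. Put $m_j=\lambda$ and $Q_j=Q$, so that $m_j\log Q_j\le2\bar g$.

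No majorant has exponent $-1$. The primitive $P_\delta$ of the combined majorant is therefore semi-algebraic, and it has the stated properties. ∎

For a function of a parameter $\pi$ in a semi-algebraic set and of $u\in[0,1]^k$, write $\|g\|=\sup_\pi\int g(\pi,u)\,du$. Suppose $\|g\|<\infty$, and let $v=(\pi,u_1,\dots,u_{k-1})$. Setting $g=0$ wherever $\bar g(v)=\infty$ changes $g$ only on a null set for each $\pi$. We do this whenever we apply Lemma 11 to $u_k$.

**Lemma 12.** *The following hold for every $k\ge0$.*

*($D_k$) Let $g_r\ge0$ be semi-algebraic jointly in $(r,\pi,u)$. If $\|g_r\|\to0$ as $r\to\infty$, then $\|g_r\|=O(r^{-\mu})$ for some $\mu>0$.*

*($E_k$) Let $m\ge0$ and $Q\ge2$ be semi-algebraic. If $\|m\log Q\|<\infty$, then $\|mQ^\delta\|<\infty$ for all sufficiently small $\delta>0$.*

*Proof.* For $k=0$, the function $r\mapsto\|g_r\|$ is semi-algebraic for large $r$, so ($D_0$) follows from (F1).

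*($D_k$) implies ($E_k$).* For $r\ge2$, put $g_r=m[Q\ge r]$. Then $\|g_r\|\le\|m\log Q\|/\log r$, so $\|g_r\|=O(r^{-\mu})$ by ($D_k$). For $\delta<\mu$,

$$\|mQ^\delta\|\le\sum_{i\ge1}2^{(i+1)\delta}\|g_{2^i}\|<\infty.$$

*($D_{k-1}$) implies ($D_k$).* Restrict to $r\ge r_0$, where $\|g_r\|\le1$, and apply Lemma 11 to $u_k$. This gives $m_{j,r}$ and $Q_{j,r}$ with $\|m_{j,r}\log Q_{j,r}\|\le8\|g_r\|$. By ($D_{k-1}$), we have $\|m_{j,r}\|=O(r^{-\mu})$. Applying ($E_{k-1}$) with parameter $(r,\pi)$ gives $\sup_r\|m_{j,r}Q_{j,r}^{2\delta}\|<\infty$ for a small rational $\delta$. By Cauchy–Schwarz,

$$\|g_r\|\le\frac2\delta\sum_j\|m_{j,r}\|^{1/2}\,\|m_{j,r}Q_{j,r}^{2\delta}\|^{1/2}=O(r^{-\mu/2}).\qquad∎$$

*Proof of Theorem 7.* We show by induction on $k$ that every semi-algebraic $g\ge0$ with $\|g\|<\infty$ admits a substitution and a constant $K$ such that $g\le K\rho$ almost everywhere, for each parameter. The case $k=0$ is trivial.

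For $k\ge1$, apply Lemma 11 to $u_k$. By ($E_{k-1}$), the function $g'(v)=1+P_\delta(v,1)$ has $\|g'\|<\infty$ for a small rational $\delta$. Define

$$F_k(v,u)=\frac{u+P_\delta(v,u)}{g'(v)}.$$

This is an increasing homeomorphism of $[0,1]$, and $g\le g'\,\partial_uF_k$ almost everywhere. The induction hypothesis for $g'$ supplies $F_1,\dots,F_{k-1}$ and $K$.

Now take $g=|G|/h$, with $g=0$ where $h=0$. At states with $h=0$, the function $G$ vanishes almost everywhere. The resulting pair is therefore admissible.

For the error bound, apply Theorem 1 to the program that samples $k$ fresh variables uniformly. Use the 1-bounded post-expectation $\frac12+G^*/(2Kh)$, read as $\frac12$ where $h=0$ and outside the cube. Since $T=k$, rescaling gives the claim with $\gamma=2Kc^k$. ∎

*Proof of Corollary 8.* (a) Enumerate all $F$ and $h\ge0$ definable over $\mathbb Q$ and all positive integers $K,N$. Accept if $F$ is a substitution, $(F,K)$ is admissible, and the iterated upper sum of $G^*$ is non-positive at every state. These are first-order conditions, because a semi-algebraic set is null exactly when it has empty interior. They are therefore decidable, and they imply $\int G\le0$.

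Under the stated hypothesis, Theorem 7 gives a witness with $N\ge\gamma/\varepsilon$. The conditions on the coefficients in a defining formula for $F$ are first-order. By (F1), the coefficients can be chosen algebraic, so the enumeration finds a witness.

(b) Run procedure (a) on $G=G_f-(1+\varepsilon)g$. If $wp[B](f)\le g$, it accepts, as $h=(2+\varepsilon)g$ shows. In parallel, run the procedure of [1, §8.3], which halts exactly when $wp[B](f)\le g$ is false. At least one of the two halts, and either answer is correct. ∎
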